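\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\h}{{\rm h}}
\newcommand{\lin}{{\rm lin}}
\newcommand{\n}[1]{\left\|#1\right\|}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[3D rotating MHD flow without viscosity]
{Linear and nonlinear stability for the 3D rotating MHD equations without viscosity near an oblique magnetic field}
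\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the incompressible MHD equations in $\R^3$ with the Coriolis force and magnetic diffusion, but without viscosity. We prove that a uniform magnetic field is asymptotically stable under small, smooth and integrable perturbations whenever it is neither parallel nor orthogonal to the axis of rotation. No symmetry is imposed on the data. The perturbation decays in $L^2$ at the optimal rate $t^{-1/4}$. The estimates are uniform in a small viscosity $\nu$ and give the inviscid limit for all times at the optimal rate $\nu^{1/4}$. The proof combines stationary phase on anisotropic Littlewood--Paley blocks with a cancellation due to incompressibility.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
We study the Cauchy problem for an electrically conducting incompressible fluid in a rotating frame:
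\begin{equation}\label{eq:M1}
\begin{cases}
\p_tu-\nu\Delta u+\Omega\times u+(u\cdot\nabla)u+\nabla p=(B\cdot\nabla)B,\quad & t>0,\ x\in\R^3,\\
\p_tB-\kappa\Delta B+(u\cdot\nabla)B=(B\cdot\nabla)u, & t>0,\ x\in\R^3,\\
\nabla\cdot u=\nabla\cdot B=0, & t\ge0,\ x\in\R^3.
\end{cases}
\end{equation}
The unknowns are the velocity $u$, the magnetic field $B$ and the total pressure $p$. The constant vector $\Omega$ is twice the angular velocity, $\kappa>0$ is the magnetic diffusivity, and $\nu\ge0$ is the viscosity. In liquid metals, and so in planetary cores, $\nu$ is smaller than $\kappa$ by several orders of magnitude. Our main interest is the case $\nu=0$.

Every constant vector $\overline B$ gives a stationary solution $(u,B)=(0,\overline B)$. We call it \emph{oblique} if $\Omega\cdot\overline B\ne0$ and $\Omega\times\overline B\ne0$. After rotating the axes, and taking $\kappa/|\overline B|$ and $\kappa/|\overline B|^2$ as units of length and time, an oblique configuration becomes
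\begin{equation}\label{obl}
\kappa=1,\qquad\overline B=e_3,\qquad\Omega=(\Omega_1,0,\Omega_3),\qquad\Omega_1\Omega_3\ne0.
\end{equation}
Thus ``vertical'' refers to the magnetic field and not to the rotation axis, and $\nu$ is now the magnetic Prandtl number. With $b:=B-e_3$, the perturbation $U=(u,b)$ solves
\begin{equation}\label{eq:M2}
\begin{cases}
\p_tu-\nu\Delta u+\Omega\times u-\p_3b+\nabla p=(b\cdot\nabla)b-(u\cdot\nabla)u,\\
\p_tb-\Delta b-\p_3u=(b\cdot\nabla)u-(u\cdot\nabla)b,\\
\nabla\cdot u=\nabla\cdot b=0,\qquad U(0)=U_0.
\end{cases}
\end{equation}
Our purpose is to show that small solutions of \eqref{eq:M2} are global and decay, uniformly down to $\nu=0$.

We first review earlier work, beginning with $\Omega=0$. A uniform field in $\R^3$ is stable for the ideal equations by Bardos, Sulem and Sulem \cite{BSS}. For small positive $\nu$ and $\kappa$ see Wei and Zhang \cite{WZ}, and for $\nu>0=\kappa$ see Abidi and Zhang \cite{AZ}. Much less is known when $\nu=0<\kappa$. Near the plane $\xi_3=0$, the velocity is then damped only at the rate $\xi_3^2/|\xi|^2$. This suggests the decay $t^{-1/2}$ of the one-dimensional heat kernel for $\n{\nabla u}_{L^\infty}$, which is not integrable. The known global results remove the undamped modes. On the torus this is done by a symmetry \cite{ZZ} or by a Diophantine condition on $\overline B$, as in Chen, Zhang and Zhou \cite{CZZ} and Xie, Jiu and Liu \cite{XJL}. In a strip it is done by walls transversal to the field, as in the compressible result of Wang and Xin \cite{WX}. To our knowledge, the stability of a nonzero uniform field in $\R^3$ with $\nu=0<\kappa$ has not been established for general small data, with or without rotation.

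Next we turn to rotating fluids. The Coriolis force generates inertial waves of frequency $\omega(\xi)=\Omega\cdot\xi/|\xi|$, whose dispersion is classical \cite{CDGG,KLT}. For $B\equiv0$ and $\nu=0$, small global solutions were constructed by Guo, Pausader and Widmayer \cite{GPW} in the axisymmetric class and by Ren and Tian \cite{RT} in general. Ko \cite{Ko} made the axisymmetric result uniform in $\nu$. These proofs use the vector fields of scaling and of rotation about $\Omega$, and neither is a symmetry of \eqref{eq:M2}. For rotating MHD with both dissipations, we refer to Fujii and Li \cite{FL26} for decay estimates and to Charve and Yao \cite{CY} for fast rotation with a small positive viscosity. The closest inviscid result is due to Knobel and Yao \cite{KY}. They treat the magneto-Coriolis waves of Lehnert \cite{Leh} for $\nu=\kappa=0$ and $\overline B$ parallel to $\Omega$, and prove that data of size $\ep$ have a lifespan of at least $c\ep^{-2}/\log(1/\ep)$.

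In this paper we obtain an infinite lifespan, with optimal decay, for the inviscid resistive system near every oblique field. The method comes from the work of Fujii and Li \cite{FL24} on the stratified Boussinesq equations with horizontal dissipation. They cut frequency space into anisotropic dyadic blocks, rescale each block until the phase is a small perturbation of a nondegenerate model, and let the dissipation pay for the loss on thin blocks. They also use the divergence-free condition to improve the decay of one component, following \cite{F,XZ}. Dispersion was later combined with a one-directional dissipation by Wu, Yan and Zhu \cite{WYZ} to stabilize the 2D Boussinesq equations.

Three further points are needed here.
\begin{enumerate}
\item We freeze $\xi_3$ and estimate horizontal propagators. The damping confines $\xi_3$ to a short interval, so that a convolution in $\xi_3$ gains $t^{-1/2}$.
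\item The horizontal Hessian of $\omega$ degenerates on the $\xi_1$-axis, which lies in the undamped plane. Parallel incompressible waves do not interact, so every nonlinear term has a factor whose symbol vanishes on this axis. The nonlinearity then decays like $t^{-205/198}$.
\item The Lipschitz norm does not see this cancellation. On parabolic blocks around the axis, however, the rescaled phase has only an Airy-type singularity in the horizontal variables and is nondegenerate in all three variables. These two facts together give $\nabla U\in L^1(0,\infty;L^\infty)$.
\end{enumerate}

Section \ref{sec:main} states the linear and the nonlinear theorem. Section \ref{sec:LP} collects the tools from Fourier analysis. The linear theorem is proved in Section \ref{sec:lin} and the nonlinear one in Section \ref{sec:non}.

\section{Main results}\label{sec:main}
We assume \eqref{obl} and $0\le\nu\le1/2$ throughout. The constants $c,C>0$, and those implicit in $\lesssim$ and $\sim$, may depend on $\Omega$ and on the Sobolev index $N$, but never on $\nu$. We write $\jb{t}=(1+|t|^2)^{1/2}$ and $x=(x_\h,x_3)$. Let $\widetilde f(x_\h,\xi_3)$ be the Fourier transform of $f$ in $x_3$ alone, and set
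\[
\n{f}_{X^a_q}:=\Big\|\,\|\widetilde f(\cdot,\xi_3)\|_{L^q(\R^2)}\Big\|_{L^a(\R_{\xi_3})},\qquad
\n{f}_Y:=\sup_{\la\in2^{\mathbb Z}}\jb{\la}^5\n{P_\la f}_{X^\infty_{11/8}}.
\]
Here $P_\la$ is the usual Littlewood--Paley projection to $|\xi|\sim\la$. We shall see that $\n{f}_Y\lesssim\n{f}_{W^{6,1}}$.

\subsection{Linear stability}
For $F\in L^2(\R^3)^6$, let $S_\nu(t)F=U^\lin(t)=(u^\lin,b^\lin)(t)$ be the solution of \eqref{eq:M2} with zero right-hand sides, whose datum is the Helmholtz projection of both components of $F$.

\begin{thm}\label{thm:lin}
For all $t\ge0$,
\begin{align}
\|U^\lin(t)\|_{X^\infty_{11/5}}+\jb{t}^{\frac12}\|\nabla U^\lin(t)\|_{X^1_{11/5}}&\le C\jb{t}^{-\frac1{11}}\n{F}_Y,\label{lin1}\\
\|(u^\lin_1,b^\lin_1)(t)\|_{X^\infty_{11/3}}+\jb{t}^{\frac12}\|(\p_2,\p_3)U^\lin(t)\|_{X^1_{11/3}}&\le C\jb{t}^{-\frac49}\n{F}_Y.\label{lin2}
\end{align}
Moreover,
\begin{equation}\label{lin3}
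\int_0^\infty\|\nabla U^\lin(t)\|_{L^\infty(\R^3)}\,dt\le C\n{F}_Y.
\end{equation}
\end{thm}

\begin{rem}
The exponents are chosen so that $\frac5{11}+\frac3{11}=\frac8{11}$ and $\frac12+\frac1{11}+\frac49>1$. The first relation puts the nonlinearity back into $X^\infty_{11/8}$, and the second makes it integrable in time.
\end{rem}

\subsection{Nonlinear stability}
Our main result is the following.

\begin{thm}\label{thm:main}
Let $N\ge150$ be an integer. There exists $\ep_0=\ep_0(\Omega,N)>0$ with the following property. Let $U_0=(u_0,b_0)$ be divergence free with
\[
\ep:=\n{U_0}_{H^N(\R^3)}+\n{U_0}_{W^{6,1}(\R^3)}\le\ep_0.
\]
\begin{enumerate}
\item For every $\nu\in[0,1/2]$, the system \eqref{eq:M2} has a unique global solution $U^\nu\in C([0,\infty);H^N(\R^3))$. It satisfies
\begin{gather}
\sup_{t\ge0}\n{U^\nu(t)}_{H^N}+\int_0^\infty\n{\nabla U^\nu(t)}_{L^\infty}dt\le C\ep,\label{main1}\\
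\n{U^\nu(t)}_{H^1}\le C\ep\jb{t}^{-\frac14}\qquad(t\ge0).\label{main2}
\end{gather}
\item The inviscid limit holds uniformly in time:
\begin{equation}\label{main3}
\sup_{t\ge0}\|U^\nu(t)-U^0(t)\|_{L^2}\le C\ep\nu^{\frac14}.
\end{equation}
\item Both exponents $1/4$ are optimal. Let $U_*=(u_*,b_*)$ be a divergence-free Schwartz pair such that $\widehat{u_*}$ does not vanish identically on $\{\xi_3=0\}$. There is $c_*>0$ such that, for $U_0=aU_*$ with $a>0$ small enough, $\|U^0(t)\|_{L^2}\ge c_*at^{-1/4}$ for all large $t$, and the left side of \eqref{main3} is at least $c_*a\nu^{1/4}$.
\end{enumerate}
\end{thm}

\begin{rem}
We add three comments.
\begin{enumerate}
\item For $\nu=0$ the velocity equation contains no dissipation at all. The rotation need not be fast and the field need not be strong. The data carry no symmetry and no spatial weight.
\item The theorem does not cover a field parallel or orthogonal to $\Omega$, nor the case $\Omega=0$. If $\Omega_1=0$, then $\omega$ vanishes on the undamped plane. The condition $\Omega_3\ne0$ is used on the blocks of type II below. In particular, our result does not contain that of \cite{KY}.
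\item We have not tried to lower the regularity assumptions.
\end{enumerate}
\end{rem}

\section{Anisotropic Littlewood--Paley theory}\label{sec:LP}
Fix an even function $\chi\in C_c^\infty((-2,2))$, nonincreasing on $[0,\infty)$ and equal to $1$ on $[-1,1]$. Put $\phi(s)=\chi(s)-\chi(2s)$ and $P_\la=\phi(|D|/\la)$. If $T$ is the Fourier multiplier with symbol $M(\xi)$, we write
\[
\n{T}_{r\to q}:=\operatorname*{ess\,sup}_{\xi_3}\n{M(D_\h,\xi_3)}_{L^r(\R^2)\to L^q(\R^2)}.
\]
This number bounds $T$ from $X^\infty_r$ to $X^\infty_q$. If $M$ vanishes for $\xi_3$ outside a set of measure $L$, then $L\n{T}_{r\to q}$ bounds $T$ from $X^\infty_r$ to $X^1_q$. We also note that $\n{f}_{L^\infty}\le\n{f}_{X^1_\infty}$ and $\n{f}_{X^\infty_1}\le\n{f}_{L^1}$.

\begin{lemm}\label{lem:basic}
The following estimates hold.
\begin{enumerate}
\item If $1/r=1/p+1/q$, then $\n{fg}_{X^\infty_r}\le\n{f}_{X^a_p}\n{g}_{X^{a'}_q}$.
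\item If $r\le q$ and $k\ge0$ is an integer, then
\[
\|\nabla^kP_\la f\|_{X^a_q}\lesssim\la^{k+\frac2r-\frac2q}\n{P_\la f}_{X^a_r},\qquad
\n{P_\la f}_{X^a_q}\lesssim\la^{-k}\|\nabla^kf\|_{X^a_q}.
\]
In particular $\n{f}_Y\lesssim\n{f}_{W^{6,1}}$.
\item If $r\le2\le q$ and $\supp M\subset\{|\xi|\le2\la\}$, then $\n{T}_{r\to q}\lesssim\la^{\frac2r-\frac2q}\n{M}_{L^\infty}$.
\item $\n{P_\la(v\cdot\nabla w)}_{X^\infty_{11/8}}\lesssim\jb{\la}^{-148}\n{v}_{H^{150}}\n{w}_{H^{150}}$.
\end{enumerate}
\end{lemm}
\begin{proof}
The function $\widetilde{fg}$ is $(2\pi)^{-1}$ times the convolution of $\widetilde f$ and $\widetilde g$ in $\xi_3$, so (1) follows from the Minkowski and H\"older inequalities. If $M\in C_c^\infty(\R^3)$, the horizontal kernel of $M(\xi/\la)$ has $L^s(\R^2)$ norm $O(\la^{2-2/s})$ uniformly in $\xi_3$. Young's inequality then gives (2). The Hausdorff--Young and H\"older inequalities give (3). For (4), use (2) with $k=0$ and $k=148$, the Leibniz rule, and (1) with $a=2$ and $p=q=11/4$. It remains to note that $H^1(\R^3)\subset X^2_{11/4}$ by the Sobolev embedding in $\R^2$.
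\end{proof}

\begin{lemm}\label{lem:int}
Let $T$ be linear with values in a normed space, and suppose that $\n{TF}\le M_j\n{F}_{X^\infty_j}$ for $j=1,2$. Then $\n{TF}\le2M_1^{5/11}M_2^{6/11}\n{F}_{X^\infty_{11/8}}$.
\end{lemm}
\begin{proof}
Let $\n{F}_{X^\infty_{11/8}}=1$. Split $\widetilde F$ according to whether $|\widetilde F|>s$ or $|\widetilde F|\le s$. The first part has $X^\infty_1$ norm at most $s^{-3/8}$, and the second has $X^\infty_2$ norm at most $s^{5/16}$. Choose $s^{11/16}=M_1/M_2$.
\end{proof}

We need stationary phase bounds that are uniform in the phase. Parts (1) and (2) below are standard and play the role of the stability lemma in \cite{FL24}. Part (3) is the usual Airy bound for our model phase.

\begin{lemm}\label{lem:osc}
Let $n\le3$ and $M\ge8$, and let $a\in C_c^\infty(\R^n)$ be supported in $\{|y|\le M\}$ with $\n{a}_{C^6}\le1$. Let $\Phi$ be real and smooth on the $M^{-1}$-neighborhood $V$ of $\supp a$, with $|\p^\alpha\Phi|\le M$ on $V$ for $2\le|\alpha|\le6$. Set
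\[
I=\int_{\R^n}e^{i(x\cdot y+\tau\Phi(y))}a(y)\,dy,\qquad x\in\R^n,\ \tau\in\R.
\]
\begin{enumerate}
\item If $|\det\nabla^2\Phi|\ge M^{-1}$ on $\supp a$, then $|I|\le C_M\jb{\tau}^{-n/2}$.
\item If $|\nabla^2\Phi|\ge M^{-1}$ on $\supp a$, then $|I|\le C_M\jb{\tau}^{-1/2}$.
\item Let $n=2$, $\supp a\subset\{y_1\ge1/4\}$, and
\[
\Phi=-\frac{Ay_2^2}{2y_1^2}+\frac{A'}{y_1}+\Psi,\qquad M^{-1}\le|A|,|A'|\le M.
\]
There is $\delta_M>0$ such that $\n{\Psi}_{C^6(V)}\le\delta_M$ implies $|I|\le C_M\jb{\tau}^{-5/6}$.
\end{enumerate}
\end{lemm}
\begin{proof}
In this proof all constants depend only on $M$.

(1) After a partition of unity, $a$ is supported in a ball so small that $|\nabla\Phi(y+h)-\nabla\Phi(y)|\gtrsim|h|$ whenever $y$ and $y+h$ lie in it. We have
\[
|I|^2\le\int\Big|\int e^{i\tau(\Phi(y+h)-\Phi(y))}a(y+h)\overline{a(y)}\,dy\Big|\,dh.
\]
The function $|h|^{-1}(\Phi(y+h)-\Phi(y))$ has bounded derivatives of orders $1$ to $5$, and its gradient is bounded below. Four integrations by parts bound the inner integral by $C\jb{\tau h}^{-4}$. Hence $|I|^2\lesssim\jb{\tau}^{-n}$.

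(2) On each small ball, $|e\cdot\nabla^2\Phi\,e|\gtrsim1$ for a fixed unit vector $e$. Apply (1) on the lines parallel to $e$.

(3) We may assume $\tau\ge1$ and, after a cutoff, that $\Psi$ is defined on $\R^2$ with $\n{\Psi}_{C^6}\lesssim\delta_M$. Write $x=\tau v$. If $|v_2|$ is large, an integration by parts in $y_2$ gives $|I|\lesssim\tau^{-1}$. Let $|v_2|\lesssim1$ and $1/4\le y_1\le M$. Since $|\p_2^2\Phi|\sim1$, the function $y_2\mapsto v_2y_2+\Phi$ has exactly one critical point. By the implicit function theorem, this point is $v_2y_1^2/A+O(\delta_M)$ in $C^3([1/4,M])$. The stationary phase formula \cite[Theorem 7.7.5]{Hor} gives
\[
I=\tau^{-\frac12}\int e^{i\tau\psi(y_1)}a_1(y_1)\,dy_1+O(\tau^{-1}),\qquad\n{a_1}_{C^1}\lesssim1,
\]
where the critical value is
\[
\psi(y_1)=v_1y_1+\frac{v_2^2y_1^2}{2A}+\frac{A'}{y_1}+O(\delta_M)\quad\text{in }C^3([1/4,M]).
\]
Thus $\psi'''=-6A'y_1^{-4}+O(\delta_M)$ is bounded away from zero. By van der Corput's lemma \cite[Chapter VIII, \S1.2]{St}, the last integral is $O(\tau^{-1/3})$.
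\end{proof}

\section{Linear stability: Proof of Theorem \ref{thm:lin}}\label{sec:lin}

\subsection{Explicit formula for linear solutions}
We use the classical helical decomposition. Let $\PP(\xi)$ be the projection onto $\xi^\perp$, let $J(\xi)v=|\xi|^{-1}\xi\times v$, and put $\PP_\pm=(\PP\pm iJ)/2$. These are mutually orthogonal projections with $J\PP_\pm=\mp i\PP_\pm$. For $v\perp\xi$ we have $\PP(\Omega\times v)=\omega Jv$. Therefore
\begin{equation}\label{formula}
S_\nu(t)=e^{\nu t\Delta}\sum_\pm e^{tA_\pm(D)}\otimes\PP_\pm(D),\qquad
A_\pm=\begin{pmatrix}\pm i\omega&i\xi_3\\ i\xi_3&-d\end{pmatrix},
\end{equation}
where $d=(1-\nu)|\xi|^2\sim|\xi|^2$. The factor $e^{\nu t\Delta}$ is a contraction on $X^a_q$ and on $L^\infty$, so we drop it in this section. The two signs are exchanged by $\Omega\mapsto-\Omega$. We treat $A=A_+$ and set $z=d+i\omega$.

\begin{lemm}\label{lem:matrix}
Let $\xi\ne0$ and $t\ge0$.
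\begin{enumerate}
\item We have
\[
|e^{tA}|\lesssim\exp\Big(-\frac{ct|\xi|^2\xi_3^2}{\xi_3^2+|z|^2}\Big)\le\exp\Big(-\frac{c't|\xi|^2\xi_3^2}{\jb{\xi}^4}\Big).
\]
\item If $|\xi_3|\le|z|/4$, then $e^{tA}=e^{t(i\omega+\mu)}\Pi+O(e^{-dt/2})$, where
\[
\beta=\frac{2i\xi_3}{z\big(1+\sqrt{1-4\xi_3^2/z^2}\big)},\qquad\mu=i\xi_3\beta,\qquad
\Pi=\frac1{1+\beta^2}\begin{pmatrix}1&\beta\\\beta&\beta^2\end{pmatrix}.
\]
Moreover,
\begin{equation}\label{remu}
\Re\mu=-\frac{d|\beta|^2}{1+|\beta|^2}.
\end{equation}
\end{enumerate}
\end{lemm}
\begin{proof}
(1) We use a compensated energy in the manner of Shizuta and Kawashima \cite{SK}. If $w'=Aw$, then
\[
(|w|^2)'=-2d|w_2|^2,\qquad(w_2\overline{w_1})'=i\xi_3(|w_1|^2-|w_2|^2)-zw_2\overline{w_1}.
\]
Put $\theta=d/(\xi_3^2+|z|^2)$ and $E=|w|^2-\theta\xi_3\Im(w_2\overline{w_1})$. Since $|\theta\xi_3|\le1/2$, we have $E\sim|w|^2$. Also
\[
E'\le-\tfrac12\theta\xi_3^2|w_1|^2-\big(2d-\theta\xi_3^2-\tfrac12\theta|z|^2\big)|w_2|^2\le-\tfrac12\theta\xi_3^2|w|^2.
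\]
This gives the first bound. The second follows from $|z|\lesssim\jb{\xi}^2$.

(2) The number $\mu$ solves $\mu(\mu+z)+\xi_3^2=0$, and $w=(1,\beta)$ satisfies $Aw=(i\omega+\mu)w$. Since $A$ is symmetric, $\Pi$ is the corresponding spectral projection. It is bounded because $|\beta|\le1/2$. The identity $\Re(Aw\cdot\overline w)=-d|\beta|^2$ gives \eqref{remu}. The other eigenvalue is $-d-\mu$, and its real part is at most $-d/2$.
\end{proof}

\subsection{Estimates of the propagator on anisotropic blocks}
Fix $\la\in2^{\mathbb Z}$ and write
\[
\xi=\la\eta,\qquad\rho=|\eta|,\qquad\ell=\Omega\cdot\eta,\qquad\Lambda=\la/\jb{\la},
\]
so that $\omega=\ell/\rho$. Fix $\sigma_0=\sigma_0(\Omega)\in(0,1)$ such that $\rho\ge1/2$ and $|\eta_2|,|\eta_3|\le2\sigma_0$ imply $|\eta_1|\ge1/4$ and $|\ell|\ge|\Omega_1|/8$. Three more constants are chosen, in this order: $K\ge1$ large, $m_0$ small with $Km_0^{1/2}<\sigma_0$, and $c_0<m_0/2$ small. They depend only on $\Omega$.

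Off the null set $\{\xi_3=0\}$, we write the symbol $\phi(\rho)$ of $P_\la$ as the sum of the pieces
\[
\phi(\rho)\,\phi(\eta_3/m)\,\phi\big(\ell/(2|\Omega|\zeta)\big),\qquad m,\zeta\in2^{\mathbb Z},\quad m\le4,\quad\min\{1,\la^2\}\le\zeta\le1.
\]
For the smallest value of $\zeta$, the last $\phi$ is replaced by $\chi$. There are $O(\log(2+\la^{-1}))$ values of $\zeta$. On each piece,
\begin{equation}\label{sizes}
|\xi_3|\sim\la m,\qquad|\ell|\lesssim\zeta,\qquad|z|\sim\jb{\la}^2\zeta.
\end{equation}
We call a piece \emph{slow} if $m\Lambda\le c_0\zeta$. On a slow piece $|\xi_3|\le|z|/4$, so Lemma \ref{lem:matrix} (2) applies. On any other piece $|\xi_3|\gtrsim|z|/\jb{\la}$, so Lemma \ref{lem:matrix} (1) gives $|e^{tA}|\lesssim e^{-c\Lambda^2t}$.

Next we divide the slow pieces into \emph{blocks} $Q$, each with a width $\sigma$ in $\eta_2$.
\begin{itemize}
\item \emph{Type I.} Here $m\le m_0$, and we multiply by $\phi(\eta_2/\sigma)$, where $\sigma=2^jKm^{1/2}\le4$ and $j\ge1$.
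\item \emph{Type II.} Here $m\le m_0$, and we multiply by $\chi(\eta_2/\sigma)$, where $\sigma=Km^{1/2}$.
\item \emph{Type III.} Here $m>m_0$. We make no further cut and set $\sigma=1$.
\end{itemize}
Let $\varphi_Q$ be the resulting cutoff, and discard the empty blocks. We record two facts.
\begin{itemize}
\item[(a)] If $\sigma<\sigma_0$, then $m\le\sigma^2$, $|\eta_1|\ge1/4$ and $\zeta\sim1$. This covers all blocks of type II.
\item[(b)] On a block of type III, $|\ell|\sim\zeta$. Indeed, a slow piece with the smallest $\zeta$ has $m\le\sqrt2c_0<m_0$.
\end{itemize}
We use the rescaled variable $y$ defined by
\[
\eta=\Big(\zeta y_1-\frac{\Omega_3}{\Omega_1}my_3,\ \sigma y_2,\ my_3\Big)\ \text{ for types I and III},\qquad
\eta=(y_1,m^{\frac12}y_2,my_3)\ \text{ for type II}.
\]
In this variable the blocks lie in a fixed ball, $|y_3|\sim1$, and $\varphi_Q$ has uniformly bounded derivatives. Finally, put
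\[
\gamma=\Lambda^4m^2.
\]

\begin{lemm}\label{lem:symb}
On a neighborhood of fixed size of each block, and for $|\alpha|\le6$,
\begin{gather*}
|\p_y^\alpha\omega|\lesssim\zeta\sigma^2\quad(\alpha\ne0),\qquad|\p_y^\alpha\mu|\lesssim c_0\zeta\sigma^2,\qquad
|\p_y^\alpha(e^{t\Re\mu}\Pi)|\lesssim e^{-c\gamma t}.
\end{gather*}
The constants do not depend on $c_0$. If $G$ is smooth on $\R^3\setminus\{0\}$ and vanishes on the $\eta_1$-axis, then $|\p_y^\alpha G(\eta)|\lesssim\sigma$.
\end{lemm}
\begin{proof}
If $\sigma\ge\sigma_0$, the first bound follows from $\omega=\Omega_1\zeta y_1/\rho$, and the last one is trivial. If $\sigma<\sigma_0$, we use (a). There $\omega-\Omega_1\operatorname{sgn}\eta_1=\eta_2^2f_1+\eta_3f_2$ and $G=\eta_2G_1+\eta_3G_2$ with smooth $f_j$ and $G_j$. This gives both bounds.

By \eqref{sizes} and the first bound, $z/(\jb{\la}^2\zeta)$ has modulus comparable to $1$ and bounded derivatives. So Lemma \ref{lem:matrix} (2) shows that $\beta$ is $m\Lambda/(\jb{\la}\zeta)$ times a function with the same two properties. Hence
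\[
|\p_y^\alpha\mu|\lesssim m^2\Lambda^2/\zeta\le c_0\min\{m,\zeta\}\lesssim c_0\zeta\sigma^2,
\]
where the last step uses (a). By \eqref{remu}, $-\Re\mu\sim\gamma/\zeta^2$ and $|\p_y^\alpha\Re\mu|\lesssim\gamma/\zeta^2$. Since $\zeta\le1$, the third bound follows.
\end{proof}

Let $G(\eta)$ be a fixed matrix function that is smooth away from the origin. We call $G$ \emph{null} if it vanishes on the $\eta_1$-axis. Let $T_Q(t)$ be the multiplier with symbol
\[
e^{t(i\omega+\mu)}\varphi_Q\,G(\eta)\,(\Pi\otimes\PP_+).
\]
What we have shown so far gives
\begin{equation}\label{decomp}
G(D/\la)P_\la\,\big(e^{tA(D)}\otimes\PP_+(D)\big)=\sum_QT_Q(t)+H_\la(t),
\end{equation}
where the symbol of $H_\la(t)$ is supported in $\la/2\le|\xi|\le2\la$ and is $O(e^{-c\Lambda^2t})$. The next lemma is the key estimate.

\begin{lemm}\label{lem:kernel}
Define $k_Q$ and $k_Q^*$ by
\[
\begin{array}{c|ccc}
&\text{\rm type I}&\text{\rm type II}&\text{\rm type III}\\\hline
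k_Q(t)&\sigma\jb{\sigma^2t}^{-1}&m^{1/2}\jb{mt}^{-5/6}&\jb{t}^{-1/2}\\
k_Q^*(t)&\sigma\jb{\sigma^2t}^{-1}&m^{1/2}\jb{mt}^{-3/2}&\jb{t}^{-1/2}
\end{array}
\]
Then, for all $t,s\ge0$,
\begin{align}
\n{T_Q(t)}_{2\to2}&\lesssim e^{-c\gamma t},\qquad\n{T_Q(t)}_{1\to\infty}\lesssim\la^2k_Q(t)e^{-c\gamma t},\label{ker1}\\
\n{T_Q(t)T_Q(s)^*}_{L^1(\R^3)\to L^\infty(\R^3)}&\lesssim\la^3m\,k_Q^*(t-s)e^{-c\gamma(t+s)}.\label{ker2}
\end{align}
If $G$ is null, both bounds in \eqref{ker1} gain a factor $\sigma$.
\end{lemm}
\begin{proof}
We write the kernels as oscillatory integrals in $y$ with the real phase $\omega+\Im\mu$, and put all other factors into the amplitude. By Lemma \ref{lem:symb}, the $C^6$ norm of the amplitude is $O(e^{-c\gamma t})$ in \eqref{ker1}, with an extra factor $\sigma$ if $G$ is null. In \eqref{ker2} it is $O(e^{-c\gamma(t+s)})$, and the phase is multiplied by $t-s$. The $L^2$ bound is now clear.

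For types I and III it suffices to estimate the horizontal integral with $y_3$ fixed, since \eqref{ker2} then follows by integration over $|\xi_3|\sim\la m$. Writing $\omega_{jk}=\p_{\eta_j}\p_{\eta_k}\omega$, we compute
\begin{gather*}
\rho^3\omega_{11}=-2\Omega_1\eta_1-\ell+\frac{3\ell\eta_1^2}{\rho^2},\\
\rho^3\omega_{12}=\eta_2\Big(\frac{3\ell\eta_1}{\rho^2}-\Omega_1\Big),\qquad
\rho^3\omega_{22}=\ell\Big(\frac{3\eta_2^2}{\rho^2}-1\Big).
\end{gather*}
It follows that
\begin{equation}\label{det}
\rho^6(\omega_{11}\omega_{22}-\omega_{12}^2)=-\Omega_1^2\eta_2^2-\ell\eta_3\Big(2\Omega_3-\frac{3\ell\eta_3}{\rho^2}\Big).
\end{equation}

\emph{Type I.} Here $\eta_2^2\ge\sigma^2/4\ge K^2m$. For large $K$, the right side of \eqref{det} therefore has size $\sigma^2$. So the Hessian of $\omega/(\zeta\sigma^2)$ in $y_\h$ has a determinant of size $1$. By Lemma \ref{lem:symb}, the same is true of $\Phi=(\omega+\Im\mu)/(\zeta\sigma^2)$ if $c_0$ is small. Lemma \ref{lem:osc} (1) with $\tau=\zeta\sigma^2t$ gives the factor
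\[
\la^2\zeta\sigma\jb{\zeta\sigma^2t}^{-1}\le\la^2\sigma\jb{\sigma^2t}^{-1}.
\]

\emph{Type III.} The Hessian of $\omega/\zeta$ in $y_\h$ has the entries $\zeta\omega_{11}$, $\omega_{12}$ and $\omega_{22}/\zeta$. We claim that its norm is bounded below. If $|\eta_2|\le\rho/2$, then $|\omega_{22}|\gtrsim\zeta$ by (b). If $|\eta_2|>\rho/2$ and $\zeta$ is small, then $|\omega_{12}|\gtrsim1$. If $|\eta_2|>\rho/2$ and $\zeta\sim1$, we use (b) and the identity
\[
\rho^3\Big(\omega_{11}-\frac{2\eta_1}{\eta_2}\omega_{12}\Big)=-\ell\Big(1+\frac{3\eta_1^2}{\rho^2}\Big).
\]
The claim follows, and it persists for $(\omega+\Im\mu)/\zeta$ if $c_0$ is small. Lemma \ref{lem:osc} (2) gives the factor $\la^2\zeta\jb{\zeta t}^{-1/2}\le\la^2\jb{t}^{-1/2}$.

\emph{Type II.} We treat the half $y_1\ge1/4$. The other half is the same, because $\omega$ is odd. By Taylor expansion and Lemma \ref{lem:symb},
\[
\omega+\Im\mu=\Omega_1+m(\Phi_0+\Psi),\qquad\Phi_0(y)=-\frac{\Omega_1y_2^2}{2y_1^2}+\frac{\Omega_3y_3}{y_1},
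\]
with $\n{\Psi}_{C^6}\le C_K(m_0+c_0)$. Since $\Omega_1\Omega_3\ne0$ and $|y_3|\sim1$, Lemma \ref{lem:osc} (3) applies for fixed $y_3$ once $m_0$ and $c_0$ are small. With $\tau=mt$ and the Jacobian $\la^2m^{1/2}$, it gives \eqref{ker1}. In three variables,
\[
\det\nabla_y^2\Phi_0=\Omega_1\Omega_3^2\,y_1^{-6}\ne0.
\]
So Lemma \ref{lem:osc} (1) with $n=3$ and the Jacobian $\la^3m^{3/2}$ gives \eqref{ker2}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lin}}
In \eqref{decomp} we may replace the datum $F$ by $(P_{\la/2}+P_\la+P_{2\la})F$. Hence it suffices to prove the three estimates for $P_\la U^\lin$, with $\n{F}_Y$ replaced by
\begin{equation}\label{goal}
\la^{\frac1{100}}\jb{\la}^4\n{F}_{X^\infty_{11/8}}.
\end{equation}
A derivative $\p_j$ is $\la$ times the symbol $G=i\eta_j$, which is null for $j=2,3$. A divergence-free field $v$ satisfies
\[
\widehat v_1=\sum_{j=1}^3(\delta_{1j}-\eta_1\eta_j\rho^{-2})\widehat v_j,
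\]
and this symbol is null as well. So only null symbols occur in \eqref{lin2}.

\medskip\noindent
{\it Step 1. The remainder $H_\la$.}
Lemma \ref{lem:basic} (3) gives, for $q\ge2$ and $a\ge0$,
\[
\n{H_\la(t)}_{\frac{11}8\to q}\lesssim\la^{\frac{16}{11}-\frac2q}e^{-c\Lambda^2t}\lesssim\la^{\frac{16}{11}-\frac2q}\Lambda^{-2a}\jb{t}^{-a}.
\]
For $(q,a)=(11/5,1/11)$ the coefficient is $\la^{4/11}\jb{\la}^{2/11}$. For $(q,a)=(11/3,4/9)$ it is $\la^{2/99}\jb{\la}^{8/9}$. In the $X^1_q$ norms, the derivative and the integration in $\xi_3$ cost $\la^2$. There we increase $a$ by $1/2$ and use $\la^2\Lambda^{-1}\le\jb{\la}^2$. For \eqref{lin3} we take $q=\infty$ and obtain
\[
\int_0^\infty\la^{2+\frac{16}{11}}e^{-c\Lambda^2t}\,dt\lesssim\la^{\frac{16}{11}}\jb{\la}^2.
\]
All these bounds agree with \eqref{goal}. For $t\le1$ the whole symbol in \eqref{decomp} is $O(e^{-c\Lambda^2t})$, so the same argument proves \eqref{lin1} and \eqref{lin2} for such $t$.

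\medskip\noindent
{\it Step 2. The blocks in \eqref{lin1} and \eqref{lin2}.}
Let $t\ge1$. Interpolation in \eqref{ker1} gives
\[
\n{T_Q(t)}_{q'\to q}\lesssim(\la^2k_Q)^{1-\frac2q}e^{-c\gamma t}\qquad(2\le q\le\infty).
\]
The block lies in $\{|\xi_1|\le2\la,\ |\xi_2|\le2\la\sigma\}$. So the horizontal Bernstein inequality from $L^{11/8}$ to $L^{11/6}$ costs $(\la^2\sigma)^{2/11}$. Taking $q=11/5$ and $q=11/3$, we find
\begin{align}
\n{T_Q(t)}_{\frac{11}8\to\frac{11}5}&\lesssim\la^{\frac6{11}}(\sigma^2k_Q)^{\frac1{11}}e^{-c\gamma t},\label{any}\\
\n{T_Q(t)}_{\frac{11}8\to\frac{11}3}&\lesssim\la^{\frac{10}{11}}\sigma k_Q^{\frac5{11}}e^{-c\gamma t}\qquad\text{if $G$ is null}.\label{null}
\end{align}
For type I we have $k_Q\le(\sigma t)^{-1}$. The right sides are then at most
\[
\la^{\frac6{11}}\sigma^{\frac1{11}}t^{-\frac1{11}}e^{-c\gamma t}\qquad\text{and}\qquad\la^{\frac{10}{11}}\sigma^{\frac6{11}}t^{-\frac5{11}}e^{-c\gamma t},
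\]
and both are summable in $\sigma$. For types II and III we have $\sigma\sim m^{1/2}$ and $k_Q\lesssim t^{-1/2}$. Here we spend half of the exponential through $e^{-c\gamma t/2}\lesssim(\Lambda^4m^2t)^{-a}$, with $a=1/22$ in \eqref{any} and $a=43/198$ in \eqref{null}. This gives the bounds
\[
\la^{\frac4{11}}\jb{\la}^{\frac2{11}}t^{-\frac1{11}}e^{-c\gamma t/2}\qquad\text{and}\qquad
\la^{\frac4{99}}\jb{\la}^{\frac{86}{99}}m^{\frac12-\frac{43}{99}}t^{-\frac49}e^{-c\gamma t/2}.
\]
Now fix $\la$ and $m$, and sum over $\sigma$ and $\zeta$. The sums of the norms in \eqref{any} and \eqref{null} are bounded, respectively, by
\[
C\la^{\frac1{100}}\jb{\la}\,t^{-\frac1{11}}e^{-c\gamma t}\qquad\text{and}\qquad C\la^{\frac1{100}}\jb{\la}\,t^{-\frac49}e^{-c\gamma t}.
\]
At most two values of $m$ occur for a given $\xi_3$, which proves the $X^\infty_q$ estimates. In the $X^1_q$ estimates, the derivative and the integration in $\xi_3$ cost $\la^2m=\jb{\la}^2\gamma^{1/2}$. Since $\sum_m\gamma^{1/2}e^{-c\gamma t}\lesssim t^{-1/2}$, they follow too.

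\medskip\noindent
{\it Step 3. The blocks in \eqref{lin3}.}
Put
\[
I_Q=\int_0^\infty k_Q(t)e^{-c\gamma t}\,dt,\qquad I_Q^*=\int_0^\infty k_Q^*(t)e^{-c\gamma t}\,dt.
\]
Integrating \eqref{ker1} in $\xi_3$ and $t$ gives
\[
\n{T_QF}_{L^1_tL^\infty_x}\lesssim\la^3mI_Q\n{F}_{X^\infty_1}.
\]
For a function $g(t,x)$ with $\sup_t\n{g(t)}_{L^1}\le1$, the bound \eqref{ker2} gives
\[
\Big\|\int_0^\infty T_Q(t)^*g(t)\,dt\Big\|_{L^2}^2
\lesssim\la^3m\int_0^\infty\!\!\int_0^\infty k_Q^*(t-s)e^{-c\gamma(t+s)}\,dt\,ds\lesssim\frac{\la^3m}{\gamma}I_Q^*.
\]
The part of $F$ with $|\xi_3|\sim\la m$ has $L^2$ norm at most $C(\la m)^{1/2}\n{F}_{X^\infty_2}$. By duality,
\[
\n{T_QF}_{L^1_tL^\infty_x}\lesssim\jb{\la}^2(I_Q^*)^{\frac12}\n{F}_{X^\infty_2}.
\]
Including the factor $\la$ from the gradient, Lemma \ref{lem:int} yields
\[
\la\n{T_QF}_{L^1_tL^\infty_x}\lesssim\la^{\frac{26}{11}}\jb{\la}^{\frac{12}{11}}\,\Theta_Q\n{F}_{X^\infty_{11/8}},\qquad
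\Theta_Q:=(mI_Q)^{\frac5{11}}(I_Q^*)^{\frac3{11}}.
\]
It remains to estimate $\Theta_Q$.
\begin{itemize}
\item For type I, $I_Q=I_Q^*\lesssim\sigma^{-1}\log(2+\gamma^{-1})$. The sum over $\sigma\ge Km^{1/2}$ is therefore $\sum_\sigma\Theta_Q\lesssim m^{1/11}\log(2+\gamma^{-1})$.
\item For type II, $I_Q\lesssim m^{-1/3}\gamma^{-1/6}=m^{-2/3}\Lambda^{-2/3}$ and $I_Q^*\lesssim m^{-1/2}$. Hence $\Theta_Q\lesssim m^{5/33-3/22}\Lambda^{-10/33}=m^{1/66}\Lambda^{-10/33}$.
\item For type III, $m\sim1$ and $I_Q=I_Q^*\lesssim\Lambda^{-2}$. Hence $\Theta_Q\lesssim\Lambda^{-16/11}$.
\end{itemize}
In each case the result is $O(m^{1/66}\Lambda^{-16/11})$. Summing over $m$ and $\zeta$, we obtain the coefficient $\la^{10/11}\jb{\la}^{28/11}\log(2+\la^{-1})$, which agrees with \eqref{goal}. Theorem \ref{thm:lin} is proved.\qed

\section{Nonlinear stability: Proof of Theorem \ref{thm:main}}\label{sec:non}
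The classical energy method (see \cite[Chapter 3]{MB}) gives a unique maximal solution $U\in C([0,T^*);H^N)$ of \eqref{eq:M2}. If $T^*<\infty$, then $\n{U(t)}_{H^N}$ is unbounded. Moreover,
\begin{equation}\label{energy}
\n{U(t)}_{H^N}\le\n{U_0}_{H^N}\exp\Big(C\int_0^t\n{\nabla U(s)}_{L^\infty}ds\Big).
\end{equation}
Indeed, the linear terms are skew-symmetric or dissipative. The top-order nonlinear terms cancel because $u$ and $b$ are divergence free. The commutators are $O(\n{\nabla U}_{L^\infty}\n{U}_{H^N})$ in $L^2$ by the Gagliardo--Nirenberg inequality.

\subsection{Decomposition of nonlinear terms}
For $U=(u,b)$ and $U'=(u',b')$, let
\[
\mathcal B(U,U')=(b\cdot\nabla b'-u\cdot\nabla u',\ b\cdot\nabla u'-u\cdot\nabla b'),\qquad F=\mathcal B(U,U).
\]
Duhamel's formula reads
\begin{equation}\label{duh}
U(t)=S_\nu(t)U_0+\int_0^tS_\nu(t-s)F(s)\,ds.
\end{equation}
Every term of $F$ has the form $v\cdot\nabla w$ with $v,w\in\{u,b\}$. We split it as
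\begin{equation}\label{split}
v\cdot\nabla w=v_1\,\p_1w+(v_2\,\p_2w+v_3\,\p_3w).
\end{equation}
Each product contains one of the factors $v_1$, $\p_2w$, $\p_3w$, and these obey the faster estimate \eqref{lin2}. Accordingly, for $T<T^*$ we define
\begin{align*}
Z(T)=\sup_{0\le t\le T}\Big\{&\jb{t}^{\frac1{11}}\n{U(t)}_{X^\infty_{11/5}}+\jb{t}^{\frac12+\frac1{11}}\n{\nabla U(t)}_{X^1_{11/5}}\\
&+\jb{t}^{\frac49}\n{(u_1,b_1)(t)}_{X^\infty_{11/3}}+\jb{t}^{\frac12+\frac49}\n{(\p_2,\p_3)U(t)}_{X^1_{11/3}}\Big\}
\end{align*}
and
\[
\mathcal M(T)=\n{U_0}_Y+\sup_{0\le t\le T}\jb{t}^{1+\delta}\n{F(t)}_Y,\qquad
1+\delta:=\frac{205}{198}\cdot\frac{143}{148}=\frac{29315}{29304}.
\]
By Lemma \ref{lem:basic} (2) and (4), $\mathcal M$ is finite and continuous on $[0,T^*)$, and $\mathcal M(0)\lesssim\ep$.

\subsection{Decay estimates of Duhamel terms}
We shall use the elementary bound
\begin{equation}\label{conv}
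\int_0^t\jb{t-s}^{-a}\jb{s}^{-1-\delta}\,ds\lesssim\jb{t}^{-a}\qquad(0\le a\le1).
\end{equation}

\begin{lemm}\label{lem:duh}
For $0\le t\le T<T^*$,
\begin{align}
Z(T)+\int_0^T\n{\nabla U(s)}_{L^\infty}ds&\lesssim\mathcal M(T),\label{D1}\\
\n{F(t)}_{X^\infty_{11/8}}&\lesssim\jb{t}^{-\frac{205}{198}}Z(T)^2,\label{D2}\\
\n{F(t)}_Y&\lesssim\jb{t}^{-1-\delta}\big(Z(T)+\n{U(t)}_{H^N}\big)^2.\label{D3}
\end{align}
\end{lemm}
\begin{proof}
Apply Theorem \ref{thm:lin} to \eqref{duh}. The bound for $Z(T)$ follows from \eqref{lin1}, \eqref{lin2} and \eqref{conv}. The bound for the integral follows from \eqref{lin3} and Fubini's theorem. This proves \eqref{D1}.

By \eqref{split} and Lemma \ref{lem:basic} (1),
\[
\n{v\cdot\nabla w}_{X^\infty_{11/8}}\le\n{v_1}_{X^\infty_{11/3}}\n{\p_1w}_{X^1_{11/5}}+\sum_{j=2,3}\n{v_j}_{X^\infty_{11/5}}\n{\p_jw}_{X^1_{11/3}}.
\]
Each product decays with the exponent $\frac12+\frac1{11}+\frac49=\frac{205}{198}$, which gives \eqref{D2}.

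Finally, $\n{P_\la F}_{X^\infty_{11/8}}$ is bounded both by \eqref{D2} and by Lemma \ref{lem:basic} (4). The geometric mean of these bounds with weights $143/148$ and $5/148$ gives \eqref{D3}. This use of a high energy norm to recover lost derivatives is in the spirit of Klainerman and Ponce \cite{KP}.
\end{proof}

\begin{lemm}\label{lem:L2}
Suppose that $T^*=\infty$ and that $\mathcal M(T)+\n{U(T)}_{H^N}\lesssim\ep$ for all $T$. Then
\[
\n{S_\nu(t)U_0}_{H^1}\lesssim\ep\jb{t}^{-\frac14}\jb{\nu t}^{-\frac14},\qquad
\n{U(t)-S_\nu(t)U_0}_{H^1}\lesssim\ep^2\jb{t}^{-\frac14}.
\]
\end{lemm}
\begin{proof}
We have
\[
\int_{|\xi_3|\le2\la}e^{-ct\la^2\xi_3^2/\jb{\la}^4}\,d\xi_3\lesssim\la^{-1}\jb{\la}^2\jb{t}^{-\frac12}.
\]
So \eqref{formula}, Lemma \ref{lem:matrix} (1) and the Plancherel theorem give
\begin{equation}\label{L2lin}
\n{P_\la S_\nu(t)f}_{H^1}\lesssim\jb{t}^{-\frac14}\la^{-\frac12}\jb{\la}^2e^{-\nu t\la^2/4}\n{P_\la f}_{X^\infty_2}.
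\end{equation}
Since $\n{P_\la U_0}_{X^\infty_2}\lesssim\ep\la\jb{\la}^{-6}$, summation over $\la$ gives the first claim.

For $\la\ge1$, Lemma \ref{lem:basic} (2) gives
\[
\n{P_\la F(s)}_{X^\infty_2}\lesssim\ep^2\la^{\frac5{11}-5}\jb{s}^{-1-\delta}.
\]
For $\la<1$ we have two bounds. One comes from \eqref{D1} and \eqref{D2}. The other holds because $F$ is the divergence of a quadratic expression in $U\in L^2$. Their geometric mean with weights $29/30$ and $1/30$ is
\[
\n{P_\la F(s)}_{X^\infty_2}\lesssim\ep^2\min\big\{\la^{\frac5{11}}\jb{s}^{-\frac{205}{198}},\la^2\big\}
\le\ep^2\la^{\frac{167}{330}}\jb{s}^{-\frac{1189}{1188}}.
\]
Here $167/330>1/2$ and $1189/1188>1+\delta$. The second claim now follows from \eqref{duh}, \eqref{L2lin} and \eqref{conv}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\mbox{}

\noindent
{\it Step 1. Global existence and decay.}
Suppose that $\mathcal M(T)\le1$. Then \eqref{energy} and \eqref{D1} give $\n{U(t)}_{H^N}\lesssim\ep$ on $[0,T]$. By \eqref{D1} and \eqref{D3}, there is a constant $C_1\ge1$, independent of $T$ and $\nu$, such that
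\[
\mathcal M(T)\le C_1\ep+C_1(\mathcal M(T)+\ep)^2.
\]
We enlarge $C_1$ so that $\mathcal M(0)\le C_1\ep$. If $\ep_0$ is small, then $\mathcal M(T)\le3C_1\ep$ implies $\mathcal M(T)\le2C_1\ep$. By continuity, $\mathcal M\le2C_1\ep$ on $[0,T^*)$. So the $H^N$ norm stays bounded, and $T^*=\infty$. Now \eqref{main1} follows from \eqref{energy} and \eqref{D1}, and \eqref{main2} follows from Lemma \ref{lem:L2}.

\medskip\noindent
{\it Step 2. The inviscid limit.}
Let $V=U^\nu-U^0$. The difference of the nonlinear terms is $\mathcal B(U^\nu,V)+\mathcal B(V,U^0)$, and the first of these is orthogonal to $V$ in $L^2$. The viscous term contributes
\[
-2\nu\int\nabla u^\nu:\nabla(u^\nu-u^0)\,dx\le\nu\|\nabla u^0\|_{L^2}^2.
\]
Hence
\[
\frac d{dt}\n{V}_{L^2}^2\le C\|\nabla U^0\|_{L^\infty}\n{V}_{L^2}^2+\nu\|\nabla u^0\|_{L^2}^2.
\]
By \eqref{main1}, \eqref{main2} and Gronwall's inequality, $\n{V(t)}_{L^2}^2\lesssim\ep^2\nu t^{1/2}$. We use this bound for $t\le1/\nu$, and we use \eqref{main2} for $t\ge1/\nu$. This proves \eqref{main3}.

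\medskip\noindent
{\it Step 3. Optimality.}
In this step the constants may depend on $U_*$. Choose $\xi^*\ne0$ with $\xi^*_3=0$ and $\widehat{u_*}(\xi^*)\ne0$. Let $\xi_\h$ be close to $\xi^*_\h$, let $|\xi_3|\le t^{-1/2}$, and let $t$ be large. Then Lemma \ref{lem:matrix} (2) applies to both $A_+$ and $A_-$, with $t|\Re\mu|\lesssim1$ and $\Pi=\operatorname{diag}(1,0)+O(\xi_3)$. Since $\PP_+$ and $\PP_-$ are orthogonal, the Fourier transform of $S_0(t)U_*$ is bounded below on this set. The set has measure comparable to $t^{-1/2}$, so
\[
\n{S_0(t)U_*}_{L^2}\ge c_1t^{-\frac14}\qquad\text{for large }t.
\]
For $U_0=aU_*$ and large $t$, Lemma \ref{lem:L2} therefore gives
\[
\|U^0(t)\|_{L^2}\ge(c_1-Ca)\,at^{-\frac14},\qquad
\n{U^\nu(t)}_{L^2}\le C\big(\jb{\nu t}^{-\frac14}+a\big)\,at^{-\frac14}.
\]
The first inequality is the claimed lower bound on the decay. For the inviscid limit, take $t=L/\nu$ with a large fixed $L$, and then take $a$ small. Subtracting the two inequalities gives
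\[
\|U^\nu(t)-U^0(t)\|_{L^2}\ge\tfrac12c_1a(\nu/L)^{\frac14}.
\]
This completes the proof.\qed

\end{document}
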